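\documentclass[aps,onecolumn,pra]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{How To Build The Best Quantum Coherent Observer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the error covariances with which a quantum observer, linear or not, can track a linear quantum plant under an unknown drive without acting back on it. Each one is attained by an explicit network of oscillators. For a plant with $m$ modes the network needs at most $4m^2+2m$ modes, and there are plants for which an optimal network needs $m^2$. The single cavity is solved in closed form.
\end{abstract}

\maketitle

\section{Introduction}

This letter asks how closely one quantum system can be made to follow another. An observer, in Luenberger's sense \cite{Luenberger}, is a device that takes signals from a plant and brings its own state into step with the plant's. It is called coherent when it is a quantum system fed directly by the plant's output fields. Gough and Amini \cite{GA} showed how to wire such an observer to a single cavity mode so that nothing is fed back and an unknown drive drops out of the error. Their error decays on average. It continues to fluctuate, however, and they did not ask how small it can be made.

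Coherent observers were introduced by Miao and James, and observers tracking the mean exist for every detectable linear plant \cite{MJ}. Conditions for matching the plant's covariance matrix as well are given in \cite{MHJ}. Less is known about the size of the error. The linear least squares estimator is a physical system only under restrictive conditions \cite{Amini}, and the known ways of repairing it with added noise are generally suboptimal \cite{VA}. All these observers have the same number of modes as the plant. For a related cost, which involves the observer's output signal, there are stationarity conditions at fixed dimension \cite{VP} and a local result on the sufficiency of linear observers \cite{Vlad}. To our knowledge, the global optimum has not been found.

We find it here. Theorem 1 describes the whole set of attainable error covariances by a one-parameter family of Riccati equations. The bound holds for nonlinear, time-varying and measurement-based observers, and each point of the set is reached by a finite, stable, linear one. Theorem 2 shows that the usual practice of copying the plant's dimension is not optimal: the number of modes required can grow quadratically.

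Several ideas come from quantum parameter estimation. Adding auxiliary oscillators to correct a commutator goes back to Holevo \cite{Holevo}. The inner products we use are those behind Yamagata's logarithmic derivative bounds \cite{Yamagata}. Yamaguchi and Tajima \cite{YT} showed that these bounds, imposed all at once, reproduce the Holevo bound, and \cite{Block} shows that finitely many suffice for a given weight. The duality in Sections \ref{sec:kernel} and \ref{sec:weight} is the counterpart of those static results, and we do not claim its principle as new. What we add is the treatment of a causal, noncommuting estimate of a moving system, the reduction to Riccati equations, and the realization by a time-invariant device with upper and lower bounds on its size. Complex Riccati equations also occur in Belavkin's measurement-based filtering \cite{Belavkin}.

\subsection{Classical Optimal Observers}

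Consider a plant
\begin{equation}
dx=Ax\,dt+B\,dw,\qquad dy=Cx\,dt+D\,dw, \label{plant}
\end{equation}
whose input $dw$ is white noise plus an unknown drive $Nu\,dt$. The vector $y$ lists everything the observer receives, including any copy of the input. A Luenberger observer with gain $L$ obeys $d\tilde x=A\tilde x\,dt+L(dy-C\tilde x\,dt)$, and its error $e=x-\tilde x$ obeys $de=(A-LC)e\,dt+(B-LD)\,dw$. The error ignores the drive and decays on average when
\begin{equation}
(B-LD)N=0,\qquad A-LC\ \text{is Hurwitz}; \label{gain}
\end{equation}
see \cite{Hautus}. Among these gains, the Kalman gain gives the smallest steady covariance $P$. So one Riccati equation settles the classical problem, and the best observer has the same size as the plant.

\section{Quantum Linear Systems}

Now let the plant have modes $a_1,\dots,a_m$, and let $x$ list the $n=2m$ quadratures $a_\alpha+a_\alpha^*$ and $-i(a_\alpha-a_\alpha^*)$. Let $w$ and $y$ list the quadratures of the input fields and of the output fields sent to the observer. Then
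\[
[x_j,x_k]=2i\Theta_{jk},\qquad dw\,dw^\top=(I+iJ)\,dt,\qquad DJD^\top=J_y,
\]
where $\Theta$, $J$ and $J_y$ are block diagonal with blocks $\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$. In particular $D$ has full row rank. A quadratic Hamiltonian and linear couplings, passive or active, lead to (\ref{plant}) with real coefficients satisfying \cite{HP,JNP}
\begin{equation}
A\Theta+\Theta A^\top+BJB^\top=0,\qquad C\Theta+DJB^\top=0. \label{PR}
\end{equation}
The inputs are in the coherent state with $\langle dw\rangle=Nu\,dt$, where $u$ is real, locally square-integrable and unknown. The undriven case is $N=0$. Thermal and squeezed inputs are written as linear combinations of vacuum inputs, and lost outputs are left out of $y$. We use $*$ for the adjoint and a bar for complex conjugation.

\subsection{Quantum Plants and Their Observers}

We make two assumptions throughout.
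\begin{enumerate}
\item[(i)] Some real gain $L_0$ satisfies (\ref{gain}), so that a classical observer exists. For $N=0$ this is detectability.
\item[(ii)] $A$ has no eigenvalue on the imaginary axis. Unstable plants are allowed.
\end{enumerate}
We also fix a Gaussian initial state of the plant, independent of the inputs. Its symmetrized covariance $V$ satisfies $V>0$ and $V\pm i\Theta\ge0$.

By an \emph{observer} we mean any quantum system that is prepared independently of the plant, its inputs and $u$, that receives $y$ and returns nothing, and that has $m$ designated modes with quadratures $\tilde x$. We use only two consequences of this. First, the entries of $\tilde x(t)$ are affiliated with the von Neumann algebra $\mathcal Y_t$ generated by $y(s)$, $s\le t$, and by the observer's own initial variables and noises. Second, they are canonical and commute with $x(t)$. Whenever the error $e=x-\tilde x$ has finite second moments, we therefore have
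\begin{equation}
\langle e(t)e(t)^\top\rangle=\Sigma_u(t)+2i\Theta \label{moments}
\end{equation}
with $\Sigma_u(t)$ real and symmetric. We say that the observer \emph{guarantees} $\Sigma$ if for each $\delta>0$ there is a time after which $\Sigma_u(t)\le\Sigma+\delta I$ for every drive $u$.

\subsection{A First Approach}\label{sec:first}

We start from the set-up of \cite{GA} and allow for loss. A 50-50 beam-splitter turns the drive into two fields $b_1,b_2$ with equal means and independent vacuum noise. The first enters the cavity, which also leaks at rate $\kappa\ge0$ into a bath $b_{\rm th}$ of occupation $\bar n$:
\begin{equation}
\dot a=-\big(\tfrac12(\gamma+\kappa)+i\omega\big)a-\sqrt\gamma\,b_1-\sqrt\kappa\,b_{\rm th},\qquad b_{\rm out}=\sqrt\gamma\,a+b_1. \label{cavity}
\end{equation}
The observer receives $b_{\rm out}$ and $b_2$. For a dimensionless gain $\ell\ge\ell_c:=\sqrt{\kappa/(2\gamma)}$, take
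\begin{equation}
\dot{\tilde a}=-\big(\tfrac12(\gamma+\kappa)+i\omega\big)\tilde a-\sqrt\gamma\,b_2+\ell\sqrt\gamma\,(b_{\rm out}-b_2-\sqrt\gamma\,\tilde a)-\sqrt{2\gamma\ell^2-\kappa}\;b_3^*. \label{cavobs}
\end{equation}
Here $b_3$ is a vacuum input to an amplifying port, whose strength is fixed by $[\tilde a,\tilde a^*]=1$. For $\kappa=0$ this is the observer of \cite{GA}, up to a sign convention, with their $\gamma_L=2\gamma\ell^2$. The error $\varepsilon=a-\tilde a$ obeys
\[
\dot\varepsilon=-\big(\tfrac12(\gamma+\kappa)+\gamma\ell+i\omega\big)\varepsilon-\sqrt\gamma(1+\ell)(b_1-b_2)-\sqrt\kappa\,b_{\rm th}+\sqrt{2\gamma\ell^2-\kappa}\;b_3^*.
\]
The drive cancels, and in the steady state
\begin{equation}
\mathcal N:=\langle\varepsilon^*\varepsilon\rangle=\frac{\kappa\bar n+2\gamma\ell^2-\kappa}{\gamma+\kappa+2\gamma\ell}. \label{Ncav}
\end{equation}

One can minimize this over $\ell$, but that says nothing about other designs. We shall see that tuning $\ell$ is in fact optimal for this cavity and this cost, whereas for two cavities there are costs for which no stable linear two-mode observer is optimal.

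\section{Optimal Quantum Observers}

For $-1<\lambda<1$ put $\Omega_\lambda=I+i\lambda J>0$. We design the Kalman filter for a fictitious classical plant whose noise has the complex intensity $\Omega_\lambda$. Let the rows of a real matrix $\Pi$ be a basis of the left null space of $DN$, and set
\[
A_0=A-L_0C,\quad B_0=B-L_0D,\quad C_0=\Pi C,\quad D_0=\Pi D,\quad R_\lambda=D_0\Omega_\lambda D_0^\top .
\]
The Riccati equation is
\begin{equation}
A_0P+PA_0^\top+B_0\Omega_\lambda B_0^\top=MR_\lambda M^*,\qquad M=(PC_0^\top+B_0\Omega_\lambda D_0^\top)R_\lambda^{-1}. \label{ARE}
\end{equation}
(If $\Pi$ is empty, the terms in $M$ are absent.) Since $A_0$ is Hurwitz and $R_\lambda>0$, there is a unique Hermitian solution $P_\lambda$ with $A_0-M_\lambda C_0$ Hurwitz, provided that
\begin{equation}
\begin{bmatrix}A_0-i\omega I&B_0\\ C_0&D_0\end{bmatrix}\ \text{has full row rank for all real }\omega \label{rank}
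\end{equation}
\cite{Riccati}. We check (\ref{rank}) below. Put $L_\lambda=L_0+M_\lambda\Pi$ and $A_\lambda=A-L_\lambda C$. The complex gain $L_\lambda$ satisfies (\ref{gain}), and $L_{-\lambda}=\bar L_\lambda$ by uniqueness.

\medskip\noindent\textbf{Theorem 1.} \emph{Assume (i) and (ii). For a real symmetric matrix $\Sigma$ the following are equivalent.}
\begin{enumerate}
\item[(a)] \emph{Some observer guarantees $\Sigma$.}
\item[(b)] \emph{For every $\lambda\in(-1,1)$,}
\begin{equation}
\Sigma+2i\lambda\Theta\ \ge\ P_\lambda. \label{main}
\end{equation}
\item[(c)] \emph{There is a stable, linear, time-invariant observer with at most $n^2+n$ modes whose error is unaffected by $u$, and for which $\langle e(t)\rangle\to0$ and $\Sigma_u(t)\to\Sigma$ exponentially from every initial state with finite second moments.}
\end{enumerate}

The case $\lambda=0$ of (\ref{main}) is the classical Kalman bound. Clearly (c) implies (a). After some preparation we prove that (a) implies (b), and then that (b) implies (c).

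\subsection{Linear Estimates}

Let $k$ and $\phi$ be complex row-vector functions with $\dot\phi=\phi A-kC$, and put $g=\phi B-kD$. Differentiating $\phi(t-s)x(s)$ in $s$ gives the error of a linear estimate:
\begin{equation}
\phi(0)x(t)-\int_0^tk(t-s)\,dy(s)=\phi(t)x(0)+\int_0^tg(t-s)\,dw(s). \label{err}
\end{equation}
The drive drops out exactly when $gN=0$.

By (\ref{PR}),
\begin{equation}
(\phi A-kC)\Theta=-\phi\Theta A^\top-gJB^\top. \label{mirror}
\end{equation}
Cut $\phi$ and $g$ off outside $[0,t]$ and take Fourier transforms. This gives
\[
\hat\phi(\omega)\Theta\,(i\omega I+A^\top)=\big(\phi(0)-e^{-i\omega t}\phi(t)\big)\Theta-\hat g(\omega)JB^\top .
\]
By (ii), the function $(i\omega I+A^\top)^{-1}$ is bounded and square-integrable. Using Plancherel's theorem, and then $kD=\phi B-g$, we obtain
\begin{equation}
\|\phi\|+\|k\|\le c\,\big(|\phi(0)|+|\phi(t)|+\|g\|\big). \label{coercive}
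\end{equation}
The norms are those of $L^2(0,t)$, and $c$ does not depend on $t$. If $\phi,k\in L^2(0,\infty)$, then $\phi(t)\to0$ and we may let $t\to\infty$.

The same identity proves (\ref{rank}). Suppose a constant row $(\phi,-k_0)$ annihilates that matrix, and let $k=\phi L_0+k_0\Pi$. Then $\phi A-kC=i\omega\phi$ and $g=0$. So (\ref{mirror}) and (ii) force $\phi=0$, and then $k_0=0$.

Next, $gN=0$ means that $k=\phi L_0+k_0\Pi$ for some function $k_0$. In that case $\dot\phi=\phi A_0-k_0C_0$ and $g=\phi B_0-k_0D_0$, and (\ref{ARE}) lets us complete the square:
\begin{equation}
g\Omega_\lambda g^*+\frac{d}{ds}(\phi P_\lambda\phi^*)=(k_0-\phi M_\lambda)R_\lambda(k_0-\phi M_\lambda)^*\ \ge0. \label{square}
\end{equation}

To estimate all of $x$, take a real matrix function $K$ on $[0,\infty)$ and define
\[
\dot\Phi=\Phi A-KC,\qquad \Phi(0)=I,\qquad \Gamma=\Phi B-KD.
\]
Call the kernel $K$ \emph{admissible} if $K,\Phi\in L^2$ and $\Gamma N=0$. These kernels form an affine set, which contains $e^{A_0s}L_0$. For $|\lambda|\le1$ let
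\[
Z_\lambda(K)=\int_0^\infty\Gamma\,(I+i\lambda J)\,\Gamma^\top ds\ \ge 0.
\]
For a complex row $v$ and $|\lambda|<1$, integrating (\ref{square}) with $\phi=v\Phi$ shows that
\begin{equation}
vZ_\lambda(K)v^*\ge vP_\lambda v^*,\quad\text{with equality if and only if}\quad vK(s)=ve^{A_\lambda s}L_\lambda. \label{kalman}
\end{equation}
Finally, (\ref{PR}) gives $\frac{d}{ds}(\Phi\Theta\Phi^\top)=KJ_yK^\top-\Gamma J\Gamma^\top$, so
\begin{equation}
\Im Z_1(K)=\Theta+\int_0^\infty KJ_yK^\top ds. \label{comm}
\end{equation}

\subsection{No Observer Does Better}

Suppose an observer guarantees $\Sigma$. Fix $|\lambda|<1$, a complex row $v$ and $\delta>0$. Take $t$ so large that $\Sigma_u(t)\le\Sigma+\delta I$ for all $u$.

We make the drive random. Let $f_1,f_2,\dots$ be an orthonormal basis of the real square-integrable drives on $[0,t]$. Take $u=\sum_{j\le q}\theta_jf_j$, where the $\theta_j$ are independent centered Gaussians of variance $q$. The averaged state of $x(0)$ and $w$ is again Gaussian. In this state define the positive semidefinite form
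\[
(X,Y)_\lambda=\tfrac{1+\lambda}2\langle XY^*\rangle+\tfrac{1-\lambda}2\langle Y^*X\rangle .
\]
By (\ref{moments}),
\[
(ve,ve)_\lambda\le \sigma:=v(\Sigma+\delta I+2i\lambda\Theta)v^*.
\]

For $k\in L^2(0,t)$ and $\phi(0)=v$, let $X_k$ be the operator (\ref{err}) minus its mean. Then
\begin{equation}
(X_k,X_k)_\lambda=\phi(t)(V+i\lambda\Theta)\phi(t)^*+\int_0^tg\Omega_\lambda g^*ds+q\sum_{j\le q}\Big|\int_0^tg(t-s)Nf_j(s)\,ds\Big|^2. \label{cost}
\end{equation}
This is convex and continuous in $k$, and it is at least $(1-|\lambda|)\big(\phi(t)V\phi(t)^*+\|g\|^2\big)$. By (\ref{coercive}) it is coercive, so it has a minimizer $k_q$. The corresponding operator $X$ is orthogonal to constants and to every $Y=\int_0^th\,dy$.

It is also orthogonal to every nonlinear function of the output. (For the linearity of Gaussian conditional expectations behind this step, compare \cite{Tsang}.) Indeed, for real $h$, Wick's theorem gives
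\[
\langle Xe^{-iY}\rangle=-i\langle XY\rangle\langle e^{-iY}\rangle,\qquad \langle e^{-iY}X\rangle=-i\langle YX\rangle\langle e^{-iY}\rangle .
\]
If $O$ is a bounded function of the observer's own initial variables and noises, independence yields
\[
(X,e^{iY}O)_\lambda=-i\langle O^*\rangle\langle e^{-iY}\rangle\,(X,Y)_\lambda=0 .
\]
The operators $e^{iY}O$ span a $*$-algebra that is ultraweakly dense in $\mathcal Y_t$. The functional $(X,\cdot)_\lambda$ is ultraweakly continuous because $X$ has finite second moments, so it vanishes on $\mathcal Y_t$. By spectral truncation it also vanishes on affiliated self-adjoint operators with finite second moment. Now $ve-X$ is a linear combination of such operators. Hence
\[
(X,X)_\lambda\le(ve,ve)_\lambda\le \sigma .
\]

Let $q\to\infty$. The $k_q$ are bounded by (\ref{coercive}), so a subsequence converges weakly to some $k$. Each integral in the last term of (\ref{cost}) tends to zero, so $gN=0$ for this limit. By weak lower semicontinuity,
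\[
\phi(t)(V+i\lambda\Theta)\phi(t)^*+\int_0^tg\Omega_\lambda g^*ds\le \sigma .
\]
Another use of (\ref{coercive}) gives $\|\phi\|^2\le c'$, with $c'$ independent of $t$. Hence $|\phi(t')|^2\le c'/t$ for some $t'\le t$. Integrating (\ref{square}) over $[0,t']$, we find
\[
\sigma\ge vP_\lambda v^*-c'\|P_\lambda\|/t .
\]
Letting $t\to\infty$ and then $\delta\to0$ proves (\ref{main}).

\subsection{Choosing the Kernel}\label{sec:kernel}

The \emph{degree} of a kernel is the least size of a matrix $F$ for which $K(s)=He^{Fs}E$. Allowing complex matrices does not change it. Assuming (\ref{main}), we shall find an admissible $K$ with
\begin{equation}
Z_1(K)\le\Sigma+2i\Theta,\qquad \deg K\le n^2. \label{goal}
\end{equation}

\emph{Frames.} The idea is to run a different Kalman filter in each direction. A \emph{frame} is a basis of complex rows $v_1,\dots,v_n$ together with numbers $\lambda_j\in(-1,1)$, such that the set of pairs $(v_j,\lambda_j)$ is invariant under $(v,\lambda)\mapsto(\bar v,-\lambda)$. Its kernel is defined by
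\begin{equation}
v_jK(s)=v_je^{A_{\lambda_j}s}L_{\lambda_j},\qquad j=1,\dots,n. \label{frame}
\end{equation}
This $K$ is real, because $\bar K$ solves the same equations. It is admissible, because $v_j\Phi=v_je^{A_{\lambda_j}s}$ and each $L_{\lambda_j}$ satisfies (\ref{gain}). It consists of $n$ filters of size $n$, so its degree is at most $n^2$.

The \emph{weight} of the frame is $W=\sum_j(1+\lambda_j)v_j^*v_j$. The symmetry gives $\Re W=\sum_jv_j^*v_j$ and $i\Im W=\sum_j\lambda_jv_j^*v_j$. So for every Hermitian $Z$,
\begin{equation}
\tr WZ=\sum_jv_j(\Re Z+i\lambda_j\Im Z)v_j^*. \label{trace}
\end{equation}
In particular $\tr WZ_1(K)=\sum_jv_jZ_{\lambda_j}(K)v_j^*$. By (\ref{kalman}), the kernel (\ref{frame}) is the unique admissible minimizer of this convex function, and the minimum is $\sum_jv_jP_{\lambda_j}v_j^*$.

Every Hermitian $W>0$ is the weight of a frame. To see this, put $G=\Re W$. The matrix $G^{-1/2}(i\Im W)G^{-1/2}$ is Hermitian and purely imaginary, and its eigenvalues $\lambda_j$ lie in $(-1,1)$ because $W>0$ and $\bar W>0$. Choose orthonormal left eigenvectors $o_j$ forming a set closed under conjugation, and take $v_j=o_jG^{1/2}$.

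\emph{Compactness.} Suppose that $K_1,K_2,\dots$ are admissible and $Z_1(K_j)\to Z$. We claim that some admissible $K$ has $Z_1(K)\le Z$, and that $\deg K\le d$ if every $\deg K_j\le d$.

Since $\tr Z_1(K_j)=\|\Gamma_j\|^2$, the pairs $(K_j,\Phi_j)$ are bounded in $L^2$ by (\ref{coercive}). A subsequence converges weakly. The limit is admissible, since admissible pairs form a closed affine set. Each $vZ_1(\cdot)v^*$ is weakly lower semicontinuous, so $Z_1(K)\le Z$. For the degree we use Kronecker's theorem \cite{Hankel}: a square-integrable $K$ has degree at most $d$ exactly when the bilinear form $\iint f(s)K(s+s')h(s')\,ds\,ds'$, on continuous compactly supported test functions, has rank at most $d$. This says that all its minors of order $d+1$ vanish, a property that survives weak limits. The claim follows.

\emph{Selection.} For $\beta>0$, minimize $\tr e^{\beta\Xi}$ over admissible $K$, where
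\[
\Xi=Z_1(K)-\Sigma-2i\Theta .
\]
Along a minimizing sequence $Z_1$ is bounded, and $\tr\exp$ is monotone, so compactness gives a minimizer $K_\beta$. Let $W=e^{\beta\Xi}>0$ at that point. The first variation of $\tr e^{\beta\Xi}$ is $\beta$ times that of $\tr WZ_1(\cdot)$ with $W$ held fixed. So $K_\beta$ is a stationary point of this convex function, hence its minimizer, hence the kernel of a frame of weight $W$. By (\ref{trace}) and (\ref{main}), the eigenvalues $\mu_k$ of $\Xi$ satisfy
\begin{equation}
\sum_k\mu_ke^{\beta\mu_k}=\tr W\Xi=\sum_jv_j\big(P_{\lambda_j}-\Sigma-2i\lambda_j\Theta\big)v_j^*\le0. \label{gap}
\end{equation}
Every term on the left is at least $-1/\beta$, so every $\mu_k\le n/\beta$. Thus $Z_1(K_\beta)\le\Sigma+2i\Theta+(n/\beta)I$ and $\deg K_\beta\le n^2$. Letting $\beta\to\infty$ along a subsequence and using compactness again gives (\ref{goal}).

\subsection{Building the Observer}\label{sec:build}

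Let $K$ satisfy (\ref{goal}). Write the received fields as $dy=T\,dB_{\rm out}+\bar T\,dB_{\rm out}^\#$, where $B_{\rm out}$ is the column of annihilation processes and $\#$ is the entrywise adjoint. The constant matrix $T$ satisfies $TT^*=I+iJ_y$.

Take a minimal complex realization $K(s)T=He^{Fs}E$. It has size $d\le n^2$, and $F$ is Hurwitz because $K\in L^2$. Choose coordinates in which the controllability Gramian is the identity, so that $F+F^*+EE^*=0$. Also choose an $n\times n$ matrix $S$ with
\[
SS^*=\Sigma+2i\Theta-Z_1(K).
\]

The observer consists of $d$ modes $\mathbf c$ driven by the plant's output and $n$ modes $\mathbf c'$ driven by fresh vacuum fields $B'$:
\begin{equation}
d\mathbf c=F\mathbf c\,dt+E\,dB_{\rm out},\qquad d\mathbf c'=-\tfrac12\mathbf c'\,dt-dB'. \label{network}
\end{equation}
Both are passive cavity networks. The first has coupling operators $-E^*\mathbf c$ and Hamiltonian $\frac i2\mathbf c^*(F-F^*)\mathbf c$. It acts as a linear quantum memory \cite{YJ} for the parts of the past output that we need. Now define
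\begin{equation}
\tilde x=H\mathbf c+S\mathbf c'+\bar H\mathbf c^\#+\bar S\mathbf c'^\#. \label{xtilde}
\end{equation}
Its commutator matrix is $2i\Im(HH^*+SS^*)$. Since the Gramian is the identity, $HH^*=\int_0^\infty K(I+iJ_y)K^\top ds$, and (\ref{comm}) gives
\[
\Im(HH^*+SS^*)=\int_0^\infty KJ_yK^\top ds+2\Theta-\Im Z_1(K)=\Theta .
\]
So $\tilde x$ describes $m$ genuine modes. Completing it to a symplectic basis makes them the first $m$ modes of the observer. The Hamiltonian stays quadratic and the couplings stay linear, though in these coordinates they may be active.

Solving (\ref{network}) and using (\ref{err}), we find
\[
e(t)=\Phi(t)x(0)+\int_0^t\Gamma(t-s)\,dw(s)-\nu(t)-\nu(t)^\#,\qquad \nu(t)=He^{Ft}\mathbf c(0)+S\mathbf c'(t).
\]
The drive is absent because $\Gamma N=0$. The functions $\Phi$ and $\Gamma$ are square-integrable exponential polynomials, so they decay exponentially. The modes $\mathbf c'$ relax to an independent vacuum. Therefore $\langle e\rangle\to0$ and
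\[
\langle ee^\top\rangle\to Z_1(K)+SS^*=\Sigma+2i\Theta ,
\]
both exponentially. This completes the proof of Theorem 1.

\subsection{The Least Mean Square Error}\label{sec:weight}

For a real matrix $G>0$, let $\mathcal E(G)$ be the least value of $\tr G\Sigma$ that any observer can guarantee. It is attained, since (\ref{main}) defines a nonempty closed set of positive semidefinite matrices. We claim that
\begin{equation}
\mathcal E(G)=\sup\Big\{\sum_jv_j\big(P_{\lambda_j}-2i\lambda_j\Theta\big)v_j^*\ :\ \text{frames with }\sum_jv_j^*v_j=G\Big\}. \label{dual}
\end{equation}

The inequality $\ge$ follows from (\ref{main}). For the converse, minimize $\tr G\Sigma+\beta^{-1}\tr e^{\beta\Xi}$ over both admissible $K$ and real symmetric $\Sigma$. This function equals
\[
\tr GZ_1(K)+\big(\beta^{-1}\tr e^{\beta\Xi}-\tr G\Xi\big).
\]
The two terms are bounded below and coercive in $Z_1$ and $\Xi$ respectively, so compactness gives a minimizer. Put $W=e^{\beta\Xi}$. Varying $\Sigma$ gives $\Re W=G$, and varying $K$ shows as before that $K$ is the kernel of a frame of weight $W$. The equalities in (\ref{gap}) then show that $\tr G\Sigma$ exceeds the supremum by at most $n/\beta$. Also $W\le W+\bar W=2G$, so $\Xi\le\delta I$ with $\delta=\beta^{-1}\log(2\|G\|)$. Hence Section \ref{sec:build} attains $\Sigma+\delta I$. Letting $\beta\to\infty$ proves (\ref{dual}).

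The sum in (\ref{dual}) equals $\min_K\tr W(Z_1(K)-2i\Theta)$, which is concave in $W$. Finding $\mathcal E(G)$ is therefore a concave maximization over the $n(n-1)/2$ free entries of $\Im W$. Each evaluation takes at most $m$ Riccati equations.

There is also a simple test for optimality. Suppose that the kernel $K$ of a frame of weight $W$ satisfies
\begin{equation}
\Im Z_1(K)=2\Theta. \label{test}
\end{equation}
Then $\Sigma=\Re Z_1(K)$ is attained with $S=0$. For $G=\Re W$, the cost $\tr G\Sigma$ equals the sum in (\ref{dual}), so it is optimal. Moreover the optimal kernel is unique. If $K'$ is admissible, $Z_1(K')\le\Sigma'+2i\Theta$ and $\tr G\Sigma'=\mathcal E(G)$, then
\[
\tr WZ_1(K')\le\tr W(\Sigma'+2i\Theta)=\tr WZ_1(K),
\]
and so $K'=K$.

\subsection{The Cavity Revisited}

For the plant (\ref{cavity}), let $L_0$ supply the term $-\sqrt\gamma\,b_2$, and let $\Pi$ select $b_{\rm out}-b_2$. Put $v=(1,i)/\sqrt2$, so that $vx=\sqrt2\,a$ and $v(i\Theta)=v$. Equation (\ref{ARE}) is diagonal in the basis $v,\bar v$. Along $v$, a vacuum input has intensity $1+\lambda$ and the bath has intensity $2\bar n+1+\lambda$. Thus $p=vP_\lambda v^*$ solves
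\[
-(\gamma+\kappa)p+2\gamma(1+\lambda)+\kappa(2\bar n+1+\lambda)=\frac{\gamma\,[p-2(1+\lambda)]^2}{2(1+\lambda)} .
\]
Write $p=2(1+\lambda)(1+\ell_\lambda)$. Then $M_\lambda$ acts along $v$ as $\sqrt\gamma\,\ell_\lambda$, and stability selects $\ell_\lambda$ as the larger root of
\begin{equation}
2\gamma\ell^2+2(\gamma+\kappa)\ell+\kappa=\frac{2\kappa\bar n}{1+\lambda}. \label{ell}
\end{equation}
Since $v\Sigma v^*=2+2\mathcal N$, the bound (\ref{main}) says that every observer has
\[
\mathcal N\ge(1+\lambda)\ell_\lambda\qquad(-1<\lambda<1).
\]

Let $\ell_1$ be the larger root at $\lambda=1$. If $\ell_1\ge\ell_c$, then letting $\lambda\to1$ gives $\mathcal N\ge2\ell_1$, which is the value of (\ref{Ncav}) at $\ell=\ell_1$. Suppose instead that $\ell_1<\ell_c$, which requires $\kappa>0$. If $\bar n=0$, then (\ref{Ncav}) vanishes at $\ell=\ell_c$. If $\bar n>0$, then $\ell_\lambda\to\infty$ as $\lambda\to-1$, so $\ell_\lambda=\ell_c$ for some $\lambda$. By (\ref{ell}), the bound at that $\lambda$ is the value of (\ref{Ncav}) at $\ell=\ell_c$.

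So the circuit (\ref{cavobs}) with $\ell=\max(\ell_c,\ell_1)$ is optimal among all observers, and
\begin{equation}
\mathcal N_{\min}=\begin{cases}\dfrac{\kappa\bar n}{\gamma+\kappa+\sqrt{2\gamma\kappa}},&\bar n\le\bar n_c,\\[3mm]
\dfrac{\sqrt{\gamma^2+\kappa^2+2\gamma\kappa\bar n}-\gamma-\kappa}{\gamma},&\bar n\ge\bar n_c,\end{cases}
\qquad \bar n_c=2+\frac{2(\gamma+\kappa)}{\sqrt{2\gamma\kappa}} .
\end{equation}
The amplifying port is switched on only when the bath is hotter than $\bar n_c$. In the lossless case treated in \cite{GA}, the optimum $\mathcal N=0$ is reached at zero gain. A positive $\gamma_L$ buys faster convergence at the price $\mathcal N=\gamma_L/(\gamma+\sqrt{2\gamma\gamma_L})$.

\subsection{Observers Larger Than the Plant}

\noindent\textbf{Theorem 2.} \emph{For every $m$ there are a plant made of $m$ uncoupled cavities, a real matrix $G>0$ and a number $\delta>0$ with the following property. If a stable, linear, time-invariant observer with fewer than $m^2$ modes guarantees $\Sigma$, then $\tr G\Sigma\ge\mathcal E(G)+\delta$.}
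\medskip

To prove this, take $m$ independent copies of (\ref{cavity}) with $\gamma=\kappa=1$. Give them distinct frequencies $\omega_\alpha>0$ and distinct occupations $\bar n_\alpha\in(0,2+2\sqrt2)$. By (\ref{ell}), the $\lambda$-filter for cavity $\alpha$ has damping rate
\[
r_\alpha(\lambda)=1+\ell_\lambda=\sqrt{\tfrac12+\bar n_\alpha/(1+\lambda)} .
\]
This has a negative derivative. It equals $r_c=1+1/\sqrt2$ at $\lambda_\alpha^0=\bar n_\alpha/(1+\sqrt2)-1$, and these are distinct points of $(-1,1)$.

Let $U$ be a real invertible $m\times m$ matrix. Form a frame from the rows defined by $v_jx=\sqrt2\sum_\alpha U_{j\alpha}a_\alpha$, with parameters $\lambda_j$ for $j\le m$, and from their conjugates. For its kernel $K$, the row $v_j\Gamma(s)$ picks out the combination of inputs
\[
-\sqrt2\sum_\alpha U_{j\alpha}\,e^{-(r_\alpha(\lambda_j)+i\omega_\alpha)s}\,\big[r_\alpha(\lambda_j)(b_{1,\alpha}-b_{2,\alpha})+b_{{\rm th},\alpha}\big].
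\]
These combinations commute with one another, as the $a_\alpha$ do. Computing their commutators with their adjoints, we see that the test (\ref{test}) is equivalent to
\begin{equation}
\sum_\alpha U_{j\alpha}U_{k\alpha}\,\tau\big(r_\alpha(\lambda_j),r_\alpha(\lambda_k)\big)=0\quad(j\le k),\qquad \tau(r,r')=\frac{2rr'+1}{r+r'}-2. \label{system}
\end{equation}
Note that $\tau$ is symmetric and $\tau(r_c,r)=\sqrt2\,(r-r_c)/(r+r_c)$. In particular $U=I$, $\lambda_j=\lambda_j^0$ is a solution.

We now perturb this solution. Fix $U_{jj}=1$ and $U_{jk}=\eta$ for $j<k$, and regard the $\lambda_j$ and the entries $U_{kj}$ with $j<k$ as unknowns. At $\eta=0$ the Jacobian of (\ref{system}) is diagonal. Equation $(j,j)$ has derivative $\sqrt2\,r_j'(\lambda_j^0)/r_c\ne0$ in $\lambda_j$. Equation $(j,k)$ has derivative $\tau(r_c,r_j(\lambda_k^0))\ne0$ in $U_{kj}$. The implicit function theorem gives a solution for all small $\eta$, with
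\[
U_{kj}=-\eta\,\frac{\tau(r_c,r_k(\lambda_j^0))}{\tau(r_c,r_j(\lambda_k^0))}+O(\eta^2).
\]
The numerator is also nonzero. So for small $\eta\neq0$, every entry of $U$ is nonzero and the $\lambda_j$ are distinct points of $(-1,1)$. Fix such an $\eta$, and let $G$ be the real part of the frame's weight.

By Section \ref{sec:weight}, $K$ is the unique optimal kernel for $G$. The part of $v_jK(s)$ acting on $b_{2,\alpha}$ is a nonzero multiple of $e^{-(r_\alpha(\lambda_j)+i\omega_\alpha)s}$. Together with their conjugates, these are $2m^2$ distinct exponentials. Hence $\deg K\ge2m^2$.

Consider now a stable, linear, time-invariant observer with fewer than $m^2$ modes that guarantees $\Sigma'$. Its $\tilde x(t)$ is $\int_0^tK'(t-s)\,dy(s)$ plus independent terms, where $K'\in L^2$ and $\deg K'\le2m^2-2$. This kernel is admissible. Indeed $\Phi'\in L^2$ because $A$ is Hurwitz, and $\Gamma'N=0$ because otherwise the mean error would be unbounded in $u$. The independent terms only add noise, so $Z_1(K')\le\Sigma'+2i\Theta$. If $\tr G\Sigma'$ could approach $\mathcal E(G)$ along such observers, compactness would produce an optimal kernel of degree at most $2m^2-2$. This contradicts uniqueness and proves Theorem 2.

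\section{Conclusion}

The classical Kalman bound $\Sigma\ge P$ becomes, for coherent observers, the family of inequalities $\Sigma+2i\lambda\Theta\ge P_\lambda$, and these are the only constraints. Nonlinearity, measurement and time dependence give no further gain. The optimal observer keeps the two properties of the design in \cite{GA}: the plant is undisturbed and the drive never reaches the error. Its size is governed by the fact that different directions call for different Kalman filters. In the worst case an optimal linear observer needs between $m^2$ and $4m^2+2m$ modes.

We have not treated plants with eigenvalues on the imaginary axis. We have also not prescribed a convergence rate, or a read-out port on the observer as in \cite{VA}. Under either of these two extra requirements the bound (\ref{main}) remains valid, but it need not be attained.

\end{document}
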